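\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A Sylvester--Gallai theorem for hypersurfaces\\ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Sylvester--Gallai theorem for hypersurfaces in complex projective space of any dimension $n\ge2$: If $d$ is large enough, and a finite set is not contained in a hypersurface of a certain degree $D(n,d)$, then some hypersurface of degree $d$ contains exactly $\binom{n+d}{n}-1$ of the points and is determined by them. For $n\ge3$ one cannot take $D=d$. In the plane one can, provided that the set is large. Thus, for large degrees and large sets, the conjecture of Wiseman and Wilson holds even over the complex numbers, where the Sylvester--Gallai theorem itself is false.
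\end{abstract}

\section{Introduction}

The following theorem is the starting point of a large part of incidence geometry; see \cite[Chapter 7]{BMP} for a survey.

\begin{theorem}[Sylvester--Gallai]\label{thm:SG}
Every finite non-collinear subset of $\R^2$ spans a line that passes through only two of its points.
\end{theorem}

We study the analogous question for hypersurfaces. By a \emph{hypersurface of degree $d$} in projective $n$-space we mean a nonzero form of degree $d$ up to scalars, which may be reducible. These forms lie in a vector space of dimension
\[N=\binom{n+d}{n},\]
so $N-1$ general points determine a hypersurface. We call a hypersurface of degree $d$ \emph{ordinary} for a finite set $A$ if it contains exactly $N-1$ points of $A$, and no other hypersurface of degree $d$ contains these points.

Wiseman and Wilson \cite{WW} proved that a finite subset of $\R^2$ has an ordinary conic unless it lies on a conic, and they conjectured the same for curves of every degree. Further proofs for conics are in \cite{BVZ,Polish}. Cohen and De Zeeuw \cite{CZ} treated cubics, without the requirement that the curve be determined by its points.

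\begin{theorem}[Cohen--De Zeeuw]
Every finite set of at least $250$ points in $\R^2$ either lies on a cubic or meets some cubic in exactly nine points.
\end{theorem}

For general $d$, Huicochea \cite{Hu} showed that a large set in $\R^2$ that lies on no curve of degree $d$ determines such a curve with at most $(3d^2-3d+4)/2$ points. He also obtained ordinary curves when every $N-1$ points of the set determine a unique curve.

These results concern the real plane, and Theorem \ref{thm:SG} fails in two ways outside it. Over $\C$ there are arbitrarily large non-collinear sets with no ordinary line, such as the Fermat configurations (see \cite{Co}). In $\R^3$, Motzkin \cite{Mo} observed that points on two skew lines need not span an ordinary plane; results on ordinary hyperplanes such as \cite{LS} avoid this by assuming general position.

Motzkin's example persists in every degree. For $n\ge3$, take $N$ points on each of two skew lines and add $N-2(d+1)$ general points. This set lies on no hypersurface of degree $d$. A hypersurface of degree $d$ contains at least $N$ of its points if it contains one of the lines, and at most $N-2$ if it does not. So the hypothesis has to be strengthened. Our main theorem says that, in large degree, it is enough to exclude a single hypersurface of bounded degree, and that the field can then be $\C$.

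\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a $d_0$ such that for every $d\ge d_0$ there is a $D$ with the following property. If a finite set $A\subset\C\PP^n$ is not contained in a hypersurface of degree $D$, then $A$ has an ordinary hypersurface of degree $d$.
\end{theorem}

Nothing is assumed about the distribution of $A$; for instance, all but a bounded number of its points may lie on two skew lines. If we do assume that $A$ is not concentrated on a hypersurface, then nearly every choice of $N-1$ points gives an ordinary hypersurface.

\begin{theorem}\label{thm:most}
For every $n\ge2$ and $\eps>0$ there is a $d_0$ such that for every $d\ge d_0$ there are $D$ and $\eta>0$ with the following property. If $A\subset\C\PP^n$ is finite and no hypersurface of degree $D$ contains more than $\eta|A|$ of its points, then $A$ has at least $(1-\eps)\binom{|A|}{N-1}$ ordinary hypersurfaces of degree $d$.
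\end{theorem}

In the plane there are no skew lines, and for large sets we obtain the optimal hypothesis.

\begin{theorem}\label{thm:plane}
There is a $d_0$ such that for every $d\ge d_0$, every sufficiently large finite set $A\subset\C\PP^2$ that is not contained in a curve of degree $d$ has an ordinary curve of degree $d$.
\end{theorem}

All three theorems apply to real point sets, since a hypersurface determined by real points is real. We know of no earlier result of this kind in dimension three or more, or for complex curves of large degree.

As in \cite{CZ,Hu}, we fix a subset $B\subset A$ and work with the hypersurfaces through $B$. In those papers the parameter space is a plane, where Theorem \ref{thm:SG} applies. Here it has a larger dimension $r$, independent of $d$, and no Sylvester--Gallai theorem is available in it. We use rigidity instead. If many hypersurfaces through $B$ fail to be ordinary, then the image of $A$ in $\C\PP^r$ contains a configuration of bounded size with very few degrees of freedom. On the other hand, if $B$ is generic and $d$ is large, then every large enough configuration in the image of $\C\PP^n\setminus B$ moves in many ways when $B$ moves. These two facts are incompatible.

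The first fact has precedents. Solymosi \cite{So} showed that dense real point-line arrangements contain small dense parts, and rigidity of configurations with many collinearities is studied in \cite{CSY,DGOS}. We need a statement for complex hyperplanes, and we prove it by combining radial isotropic position \cite{Ba,Fo} with Lelong's lower bound for the volume of a variety. For other uses of isotropic position in incidence geometry, see \cite{KL} and the references there.

Our results have two limitations. The degree $d_0$ that comes out of the proof is very large, so we say nothing about small degrees. Also, we have no reasonable bound on $D$, or on the size of $A$ required in Theorem \ref{thm:plane}.

Section \ref{sec:defs} collects definitions and tools, and Section \ref{sec:special} finds the rigid configurations. We prove Theorems \ref{thm:main} and \ref{thm:most} in Section \ref{sec:hyp}, and Theorem \ref{thm:plane} in Section \ref{sec:curves}.

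\section{Definitions and lemmas}\label{sec:defs}

Let $V=\C[y_0,\dots,y_n]_d$ be the space of forms of degree $d$. To evaluate forms, we represent points by vectors in $\C^{n+1}$. For a finite set $B\subset\C\PP^n$ we put
\[S_B=\{f\in V: f(p)=0\text{ for all }p\in B\}.\]
If $f_0,\dots,f_r$ is a basis of $S_B$, we define
\[\varphi_B(x)=[f_0(x):\dots:f_r(x)]\in\C\PP^r\]
wherever this makes sense. Hyperplanes in $\C\PP^r$ correspond to hypersurfaces through $B$.

A \emph{flat} is a projective subspace. Points are \emph{independent} if vectors representing them are linearly independent, and a \emph{circuit} is a minimal dependent set. For a finite set $P\subset\C\PP^r$, a hyperplane is \emph{special} if it is spanned by points of $P$ and contains more than $r$ of them.

The first lemma follows by taking products of linear forms.

\begin{lemma}\label{lem:interp}
Any $d+1$ points impose independent conditions on $V$. If $d\ge2g-1$, then the values and first derivatives of a polynomial of degree at most $d$ can be prescribed arbitrarily at any $g$ points of $\C^n$.
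\end{lemma}

A Hermitian inner product on $\C^h$ gives a metric on $\PP(\C^h)$, in which unit vectors $u,v$ are at distance $\arccos|\langle u,v\rangle|$. It is important that the next bound depends neither on $h$ nor on the inner product.

\begin{lemma}\label{lem:cover}
Let $0<\delta<\pi/2$. An irreducible variety $Y\subset\PP(\C^h)$ of dimension $k$ and degree $\Delta$ can be covered by at most $\Delta(\sin\delta)^{-2k}$ balls of radius $2\delta$.
\end{lemma}
\begin{proof}
Normalize the Fubini--Study volume so that $Y$ has volume $\Delta$ (Wirtinger's theorem). In orthonormal affine coordinates $z$ centered at a point of $Y$, the open ball of radius $\delta$ is $\{|z|<\tan\delta\}$. By Stokes' theorem, the volume of $Y$ in this ball is $\nu\cdot(\sin\delta)^{2k}$, where $\nu$ is the Euclidean volume of $Y$ in the ball divided by that of a $k$-dimensional linear subspace. Lelong's inequality states that $\nu\ge1$ (see \cite[Sections 0.2 and 3.2]{GH} for these facts). Now take a maximal family of disjoint balls of radius $\delta$ centered on $Y$, and double their radii.
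\end{proof}

Next is a version of the theorem of Barthe \cite{Ba} and Forster \cite{Fo}. We include the standard variational proof.

\begin{lemma}\label{lem:isotropic}
Let $x_1,\dots,x_q\in\C^h$ and $\theta>0$. Suppose that some random linearly independent subfamily contains each $x_i$ with probability at least $2\theta$. Then there is an inner product on $\C^h$ for which every ball of radius $\pi/4$ in $\PP(\C^h)$ contains at most $2/\theta$ of the points $x_i$.
\end{lemma}
\begin{proof}
For $t\in\R^q$ let $G(t)=I+\sum_i e^{t_i}x_ix_i^*$. By the Cauchy--Binet formula, $\det G(t)$ is a combination with positive coefficients of the terms $\exp(\sum_{i\in J}t_i)$, where $J$ runs over all independent subfamilies. Restricting the random subfamily to the indices with $t_i>0$ and averaging gives $\log\det G(t)\ge2\theta\sum_i\max(t_i,0)-O(1)$. Hence
\[\log\det G(t)-\theta\sum_it_i\ \ge\ \theta\sum_i|t_i|-O(1),\]
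and the left side attains a minimum. At the minimum, $e^{t_i}x_i^*G^{-1}x_i=\theta$ for all $i$. The unit vectors $u_i=G^{-1/2}x_i/\|G^{-1/2}x_i\|$ therefore satisfy $\theta\sum_iu_iu_i^*=I-G^{-1}$. So $\sum_i|\langle u_i,w\rangle|^2\le1/\theta$ for every unit vector $w$, and at most $2/\theta$ terms of this sum are at least $1/2$. The inner product given by $G^{-1}$ is as required.
\end{proof}

Finally we need a form of Beck's theorem \cite{Be}. We derive it from the complex Szemer\'edi--Trotter theorem \cite{To,Za}, which says that for $i\ge2$ the number of lines containing at least $i$ of $q$ given points in $\C^2$ is $O(q^2/i^3+q/i)$. By generic projection, the same holds in any dimension.

\begin{lemma}\label{lem:beck}
For $r\ge2$ and $\eps>0$ there are $K$ and $\eta>0$ with the following property. If $P\subset\C\PP^r$ has $q$ points, with at most $\eta q$ on any hyperplane, then all but at most $\eps q^r$ of the tuples in $P^r$ span a hyperplane with at most $K$ points of $P$.
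\end{lemma}
\begin{proof}
We show by induction on $j\le r$ that, for every $\eps$ and suitable $K$ and $\eta$, a random tuple $(x_1,\dots,x_j)\in P^j$ spans a $(j-1)$-flat with at most $K$ points with probability at least $1-\eps$. This is trivial for $j=1$. For $j\ge2$, let $K'$ be the constant for $j-1$ and $\eps/4$, and let $\Phi$ be the span of $x_1,\dots,x_{j-2}$. With probability at least $1-\eps/2-\eta$, the spans of $\Phi\cup\{x_{j-1}\}$ and $\Phi\cup\{x_j\}$ are distinct $(j-2)$-flats with at most $K'$ points each.

Fix $\Phi$ and project $P\setminus\Phi$ from it. The \emph{weight} of an image point is its number of preimages, and the point is \emph{light} if its weight is at most $K'$. In the event above, $x_{j-1}$ and $x_j$ map to two distinct light points, and each such pair comes from at most $K'^2$ pairs $(x_{j-1},x_j)$. No line has more than $\eta q$ light points. Summing the Szemer\'edi--Trotter bound dyadically, we find that $O((1/L+\eta)q^2)$ pairs of light points span a line with more than $L$ light points.

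Among the remaining pairs, at most $2Lq$ span a line through any given image point. So the total weights of their lines add up to at most $2Lq^2$, and at most $2Lq^2/(K-K')$ of these pairs span a line of total weight greater than $K-K'$. It suffices to take $L$ large, $\eta$ small, and then $K$ large.
\end{proof}

\section{Special hyperplanes}\label{sec:special}

In this section we show that a set with many special hyperplanes contains a rigid part of bounded size. We first pass to a bounded subset, losing only a constant factor in the density of special hyperplanes.

\begin{lemma}\label{lem:local}
For $r\ge2$ and $\eps>0$ there is a $K$ with the following property. Let $m\ge1$, and let $P\subset\C\PP^r$ be a set of $q\ge2rm$ points with at least $\eps q^r$ special hyperplanes. Then some subset of $P$ has at most $Km$ points and at least $m^r/K$ special hyperplanes.
\end{lemma}
\begin{proof}
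We dualize, so that $P$ becomes a set $\mathcal H$ of $q$ hyperplanes, and the special hyperplanes become a set $\mathcal V$ of points. For each $v\in\mathcal V$, choose a set $E_v$ of $r+1$ members of $\mathcal H$ whose intersection is $\{v\}$. Put $a=\lceil q/m\rceil$, so that $2r\le a\le2q/m$, and embed $\C\PP^r$ by the Veronese map of degree $a$.

Choose $a$ members of $\mathcal H$ at random, and let $J$ consist of those $v\in\mathcal V$ for which $\{v\}$ is an intersection of chosen hyperplanes. Each $v$ belongs to $J$ with probability at least $(a/2q)^r\ge(2m)^{-r}$. For $v\in J$, the product of the chosen hyperplanes that miss $v$ vanishes at every other point of $J$, but not at $v$. So the Veronese images of the points of $J$ are independent. By Lemma \ref{lem:isotropic}, we can choose the metric so that
\begin{equation}\label{eq:ball}
\text{every ball of radius $\pi/4$ contains at most $4(2m)^r$ points of $\mathcal V$.}
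\end{equation}

The image of $\C\PP^r$ has degree $a^r$, and the image of a hyperplane has degree $a^{r-1}$. Put $C=(\sin(\pi/32))^{-2r}$. By Lemma \ref{lem:cover}, we can partition $\C\PP^r$ into at most $Ca^r$ \emph{cells}, and separately each $H\in\mathcal H$ into at most $Ca^{r-1}$ \emph{pieces}, all of diameter at most $\pi/8$.

Let $\gamma=\eps/(2^rC)$. A piece of $H$ is \emph{poor} if it contains fewer than $\gamma m^{r-1}$ points $v\in\mathcal V$ with $H\in E_v$. A point $v\in\mathcal V$ is \emph{good} if it lies in no poor piece of any $H\in E_v$. The number of points that are not good is at most
\[q\cdot Ca^{r-1}\cdot\gamma m^{r-1}\le\eps q^r/2.\]
So some cell contains a set $\mathcal W$ of good points with
\[|\mathcal W|\ge\frac{\eps q^r}{2Ca^r}\ge\frac{\eps m^r}{2^{r+1}C}.\]

Let $\mathcal H'$ be the union of the sets $E_v$ for $v\in\mathcal W$, and fix $v_0\in\mathcal W$. Each $H\in\mathcal H'$ has a piece that meets $\mathcal W$ and is not poor. This piece lies in the ball of radius $\pi/4$ around $v_0$. Counting pairs $(H,v)$ with $H\in E_v$ and $v$ in this ball, and using \eqref{eq:ball}, we get
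\[|\mathcal H'|\cdot\gamma m^{r-1}\le(r+1)\cdot4(2m)^r.\]
Thus $|\mathcal H'|=O_{r,\eps}(m)$, and every point of $\mathcal W$ gives a special hyperplane of the subset of $P$ dual to $\mathcal H'$.
\end{proof}

We say that a set $P_0$ \emph{pins} a point $x$ if $\{x\}$ is an intersection of flats spanned by subsets of $P_0$. In that case $x$ is defined over every field over which the points of $P_0$ are defined.

\begin{lemma}\label{lem:pin}
For $r\ge k\ge2$ and $c>0$ there is a $\beta>0$ such that the following holds for all large $m$. Let $P\subset\C\PP^r$ be a set of $m$ points, any $k$ of which are independent, with at least $cm^r$ special hyperplanes. Then some subset of $P$ of size at most $2rm^{1/k}/\beta$ pins at least $\beta m/2$ points of $P$.
\end{lemma}
\begin{proof}
A special hyperplane contains a circuit of $j+1$ points for some $k\le j\le r$, and it is spanned by this circuit together with $r-j$ further points of $P$. So for some $j$ there are at least $c_1m^j$ distinct $(j-1)$-flats spanned by circuits, where $c_1=c/r$. Choose one spanning circuit in each of these flats. For $x\in P$, let $\mathcal F_x$ be the family of $j$-sets obtained by deleting $x$ from the chosen circuits that contain it.

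A $(j-1)$-flat spanned by points of $P$ that contains a given $(i-1)$-flat is determined by $j-i$ further points of $P$. This has three consequences. First, $|\mathcal F_x|\le m^{j-1}$. Second, a set of $i\le j-1$ points lies in at most $m^{j-1-i}$ members of $\mathcal F_x$. Third, at most $m^{j-2}$ members of $\mathcal F_x$ span a flat containing a given line. Since $\sum_x|\mathcal F_x|\ge2c_1m^j$, at least $c_1m$ points $x$ have $|\mathcal F_x|\ge c_1m^{j-1}$. Fix such an $x$, and a line $\ell$ through it.

Let $R\subset P$ contain each point independently with probability $p=m^{1/j-1}$. Let $X$ be the number of members of $\mathcal F_x$ that lie in $R$ and whose span does not contain $\ell$. For large $m$ we have $\mathbb EX\ge c_1/2$, and
\[\mathbb EX^2\le\mathbb EX\cdot\Big(1+\sum_{i=0}^{j-1}\binom jim^{j-1-i}p^{j-i}\Big)\le2^j\,\mathbb EX.\]
So with probability at least $c_1/2^{r+1}$, a subset of $R$ spans a flat that contains $x$ but not $\ell$.

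Let $P_0$ be the union of $r$ independent samples of this kind, revealed one at a time. As long as the intersection of the flats through $x$ found so far contains a line, the next sample lowers its dimension with probability at least $c_1/2^{r+1}$. Hence the number $Z$ of points pinned by $P_0$ satisfies $\mathbb EZ\ge\beta m$, where $\beta=c_1(c_1/2^{r+1})^r$. Since $\mathbb E|P_0|\le rm^{1/k}$, some outcome has
\[\frac Zm-\frac{\beta|P_0|}{2rm^{1/k}}\ge\frac\beta2.\]
As $Z\le m$, this outcome satisfies both bounds.
\end{proof}

\begin{lemma}\label{lem:rigid}
For $r\ge k\ge2$ and $\eps>0$ there is a $C$ such that the following holds for every $t\ge1$ and all $q$ that are large in terms of $r,\eps,t$. Let $P\subset\C\PP^r$ be a set of $q$ points, any $k$ of which are independent, with at least $\eps q^r$ special hyperplanes. Then some subset of $P$ of size at most $Ct^{1/k}$ pins $t$ points of $P$.
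\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:local} with $m=C_1t$. The size $m'$ of the resulting subset satisfies $K^{-1/r}m\le m'\le Km$, and the subset has at least $K^{-r-1}(m')^r$ special hyperplanes. If the constant $C_1$ is large enough, Lemma \ref{lem:pin} finishes the proof.
\end{proof}

\section{Ordinary hypersurfaces}\label{sec:hyp}

Throughout this section we fix $n\ge2$ and put
\[k=n+4,\qquad r=2kn,\qquad M=N-r-1.\]
We call a set $B$ of $M$ points $p=(1,p_1,\dots,p_n)$ \emph{generic} if its $nM$ coordinates are algebraically independent over $\Q$. In that case $\dim S_B=r+1$.

We will move a generic set $B$ using derivations $\partial$ of the field $\C$, applied coordinatewise. We need two observations about them. The values $\partial p_i$ can be prescribed arbitrarily, and vanishing on a subfield $\F$ of transcendence degree $s$ amounts to $s$ linear conditions on $\partial$. Therefore
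\begin{equation}\label{eq:codim}
\{(\partial p)_{p\in B}:\partial|_\F=0\}\ \text{ is a subspace of codimension at most $s$ in }(\C^n)^B.
\end{equation}
Next, suppose that $\sum_xa_xf(x)=\sum_{p\in B}c_pf(p)$ for all $f\in V$, where $x$ runs over finitely many vectors. We apply $\partial$ to this identity for each monomial $f$, and then extend by linearity in $f$. The terms $(\partial c_p)f(p)$ vanish on $S_B$, so we obtain
\begin{equation}\label{eq:diff}
\sum_x\big((\partial a_x)f(x)+a_x\nabla f(x)\cdot\partial x\big)=\sum_{p\in B}c_p\nabla f(p)\cdot\partial p\qquad\text{for all }f\in S_B.
\end{equation}

The first lemma shows that $\varphi_B$ is defined and injective outside $B$, and that any $k$ of its values are independent. Sharper embedding results, for the separation of two points, are due to Coppens \cite{Cop}.

\begin{lemma}\label{lem:kpoints}
If $d\ge4k$ and $B$ is generic, then any $k$ points outside $B$ impose independent conditions on $S_B$.
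\end{lemma}
\begin{proof}
Otherwise there is an identity $\sum_xa_xf(x)=\sum_{p\in B}c_pf(p)$ on $V$, where $x$ runs over $k$ points outside $B$ and some $a_x$ is nonzero. By Lemma \ref{lem:interp}, we can find a set $G\subset B$ of $2k$ points with $c_p\ne0$. Scale each $x$ to have a coordinate equal to $1$. Then the $a_x$ and the coordinates of the $x$ generate a field of transcendence degree at most $(n+1)k<n|G|$. By \eqref{eq:codim}, some derivation vanishes on this field and on the points of $B\setminus G$, but not on all points of $G$. Now \eqref{eq:diff} gives
\[\sum_{p\in G}c_p\nabla f(p)\cdot\partial p=0\qquad\text{for all }f\in S_B.\]
So the map $S_B\to(\C^n)^G$ that records the affine gradients on $G$ is not surjective.

However, by Lemma \ref{lem:interp} the forms singular on $G$ make up a space of dimension $N-(n+1)|G|$. The points of $B\setminus G$ are generic over the coordinates of $G$, so they cut this space down to dimension $r+1-n|G|=1$. This is the kernel of the map above, so the map is surjective, a contradiction.
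\end{proof}

From now on we write $f'=\partial f/\partial y_1$. The next lemma says that the derivatives of $S_B$ at the points of $B$ satisfy no equation of low degree.

\begin{lemma}\label{lem:gradients}
Let $e\ge1$ and $d\ge g=(e+1)^{r+1}$. Let $B$ be generic, and let $f_0,\dots,f_r$ be a basis of $S_B$. Then a nonzero form of degree at most $e$ vanishes at $(f_0'(p),\dots,f_r'(p))$ for fewer than $g$ points $p\in B$.
\end{lemma}
\begin{proof}
It suffices to treat forms of degree exactly $e$. Consider the condition that no nonzero such form vanishes at the vectors coming from the first $g$ points of $B$. This condition does not depend on the basis. It is Zariski open among the ordered sets $B\subset\C^n$ with $\dim S_B=r+1$, and it is defined over $\Q$. So if it holds for one such set, then it holds for every ordering of a generic set.

We work in the affine coordinates $y_1,\dots,y_n$. Let $\Lambda$ be the set of the $N$ points $\alpha\in\mathbb Z_{\ge0}^n$ with $\sum_j\alpha_j\le d$. For $\alpha\in\Lambda$, the polynomial
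\[\binom{d-\sum_jy_j}{d-\sum_j\alpha_j}\prod_{j=1}^n\binom{y_j}{\alpha_j}\]
has degree $d$, equals $1$ at $\alpha$, and vanishes on the rest of $\Lambda$. Put $b_i=(e+1)^i$ for $0\le i\le r$, and let $B$ be $\Lambda$ with the points $(d-b_i,b_i,0,\dots,0)$ removed. Then $S_B$ has the basis
\[f_i=\binom{y_1}{d-b_i}\binom{y_2}{b_i}.\]
At the points $(0,a,0,\dots,0)\in B$ with $0\le a<g$, we have $f_i'=\kappa_i\binom a{b_i}$ for nonzero constants $\kappa_i$. The monomials of degree $e$ in these $r+1$ polynomials in $a$ have distinct degrees, all less than $g$. Hence no nontrivial combination of them vanishes at all $g$ values of $a$.
\end{proof}

We can now show that the image of $\varphi_B$ contains no rigid configurations. The points in the lemma are allowed to depend on $B$, and this is the main difficulty.

\begin{lemma}\label{lem:flexible}
Let $s,t$ be positive integers with $t>r+1+\sigma^{n+3}$, where $\sigma=s+(n+1)(r+1)$. Let $d$ be large in terms of $n,s,t$, and let $B$ be generic. Then, for any basis of $S_B$, no $t$ points of $\varphi_B(\C\PP^n\setminus B)$ are all defined over a field of transcendence degree at most $s$.
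\end{lemma}
\begin{proof}
Suppose that $X\subset\C\PP^n\setminus B$ is a set of $t$ points whose images are defined over such a field $\F$. Scale each $x\in X$ so that the vector $(f_0(x),\dots,f_r(x))$ has its entries in $\F$. Choose $Z\subset X$ whose vectors form a basis for the span of all these vectors, and put $Y=X\setminus Z$. Then $|Y|>\sigma^{n+3}$. A linear functional that vanishes on $S_B$ is a combination of evaluations on $B$, so for each $x\in Y$ there is an identity
\begin{equation}\label{eq:rel}
f(x)-\sum_{z\in Z}a_{x,z}f(z)=\sum_{p\in B}c_x(p)f(p)\qquad\text{for all }f\in V,
\end{equation}
with $a_{x,z}\in\F$. We will find a nontrivial combination of these identities in which almost all points of $B$ cancel.

\medskip\noindent\textbf{Step 1: Differentiating.}
Adjoining the coordinates of $Z$ to $\F$ gives a field of transcendence degree at most $\sigma$. Consider the derivations that vanish on this field and satisfy $\partial p=(0,\tau_p,0,\dots,0)$ for all $p\in B$. By \eqref{eq:codim}, the vectors $\tau\in\C^B$ that occur form a subspace whose annihilator $U\subset\C^B$ has dimension $b\le\sigma$. Applying \eqref{eq:diff} to \eqref{eq:rel} gives
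\[\nabla f(x)\cdot\partial x=\sum_{p\in B}c_x(p)f'(p)\tau_p\qquad\text{for all }f\in S_B.\]
So if $f\in S_B$ and $\nabla f(x)=0$, then the vector $(c_x(p)f'(p))_{p\in B}$ lies in $U$.

Put $w_p=(f_1'(p),\dots,f_{n+3}'(p))$. Fix a basis of $U$, and let $u_p\in\C^b$ consist of the $p$-th entries of the basis vectors. The equation $\nabla f(x)=0$ imposes at most $n+1$ linear conditions, so it has two independent solutions in the span of $f_1,\dots,f_{n+3}$. Hence there are independent linear forms $\alpha_x,\beta_x$ on $\C^{n+3}$, and linear forms $\mu_x,\nu_x$ on $\C^b$, such that
\begin{equation}\label{eq:two}
c_x(p)\alpha_x(w_p)=\mu_x(u_p),\qquad c_x(p)\beta_x(w_p)=\nu_x(u_p)\qquad\text{for all }p\in B.
\end{equation}

\medskip\noindent\textbf{Step 2: Solving with polynomials.}
Let $w$ be a vector of $n+3$ variables, and consider the linear system
\[\beta_x(w)\mu_x(u)-\alpha_x(w)\nu_x(u)=0\qquad(x\in Y)\]
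in the unknown vector $u$ of length $b$. By \eqref{eq:two}, $u_p$ is a solution when $w=w_p$. Let $h\le b$ be the rank of the system over $\C(w)$, and let $\Delta(w)$ be a nonzero $h\times h$ minor (with $\Delta=1$ if $h=0$). Cramer's rule gives solutions $U_1(w),\dots,U_{b-h}(w)$, whose entries are forms of degree $h$, that span all solutions at every point where $\Delta\ne0$.

Since $\alpha_x$ and $\beta_x$ are coprime, $\alpha_x$ divides $\mu_x(U_j)$. Write $\mu_x(U_j)=\alpha_xQ_{x,j}$, where $Q_{x,j}$ is a form of degree $h-1$ (or zero if $h=0$). The tuples $(Q_{x,j})_j$ lie in a vector space of dimension at most $\sigma\cdot\sigma^{n+2}<|Y|$. So there are scalars $\lambda_x$, not all zero, with $\sum_{x\in Y}\lambda_xQ_{x,j}=0$ for all $j$.

\medskip\noindent\textbf{Step 3: Cancelling.}
Let $p\in B$ be such that $\Delta\prod_{x\in Y}\alpha_x$ does not vanish at $w_p$. Then $u_p=\sum_j\theta_jU_j(w_p)$ for some scalars $\theta_j$, and \eqref{eq:two} gives $c_x(p)=\sum_j\theta_jQ_{x,j}(w_p)$ for all $x\in Y$. Hence $\sum_x\lambda_xc_x(p)=0$. By Lemma \ref{lem:gradients}, this holds for all but at most $g=(\sigma+t+1)^{r+1}$ points of $B$. Adding the identities \eqref{eq:rel} with coefficients $\lambda_x$, we get a nontrivial linear relation among the evaluations at $t+g$ or fewer distinct points. For $d\ge t+g$ this contradicts Lemma \ref{lem:interp}.
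\end{proof}

The following lemma combines this with Section \ref{sec:special}, and replaces genericity by a single polynomial condition that does not depend on the rest of the point set.

\begin{lemma}\label{lem:goodB}
For every $\eps>0$ there are $d_0$, $q_0$ and $\eta_0>0$ such that for every $d\ge d_0$ there is a nonzero polynomial $\Theta$ in $M$ points, homogeneous in each, with the following property. Suppose that $\Theta(B)\ne0$, that $P\subset\C\PP^n\setminus B$ has $q\ge q_0$ points, and that no hypersurface of degree $d$ through $B$ contains more than $\eta_0q$ points of $P$. Then all but at most $\eps q^r$ of the tuples in $P^r$ determine, together with $B$, an ordinary hypersurface of $B\cup P$.
\end{lemma}
\begin{proof}
Let $K$ and $\eta_0$ be given by Lemma \ref{lem:beck} for $\eps/2$, and let $C$ be given by Lemma \ref{lem:rigid} for $\eps/(2K^r)$. Since $k>n+3$, we can fix $t$ so large that $s=\lceil rCt^{1/k}\rceil$ and $t$ satisfy the inequality in Lemma \ref{lem:flexible}. For large $d$, a generic set $B$ then has the following properties.
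\begin{itemize}
\item[(a)] It consists of $M$ distinct points, and $\dim S_B=r+1$.
\item[(b)] Any $k$ points outside $B$ impose independent conditions on $S_B$.
\item[(c)] No set of at most $Ct^{1/k}$ points of $\C\PP^r$ pins $t$ points of $\varphi_B(\C\PP^n\setminus B)$.
\end{itemize}
Indeed, (b) is Lemma \ref{lem:kpoints}. Property (c) follows from Lemma \ref{lem:flexible}, because the pinned points would be defined over a field of transcendence degree at most $s$.

These properties are first-order statements about the coordinates of $B$, with no parameters. By quantifier elimination, they define a constructible set over $\Q$. This set contains the generic tuples, so it contains a nonempty open set $\{\Theta\ne0\}$.

Now let $B$ and $P$ be as in the statement. By (b), $\varphi_B(P)$ is a set of $q$ points, any $k$ of which are independent. By (c) and Lemma \ref{lem:rigid}, it has fewer than $\eps q^r/(2K^r)$ special hyperplanes if $q_0$ is large. Thus at most $\eps q^r/2$ tuples span a special hyperplane with at most $K$ points. By Lemma \ref{lem:beck}, at most $\eps q^r/2$ tuples fail to span a hyperplane with at most $K$ points. Every other tuple spans a hyperplane with exactly $r$ points. The corresponding hypersurface contains exactly $M+r=N-1$ points of $B\cup P$, and it is determined by them.
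\end{proof}

It remains to choose $B$ inside $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d_0\ge r$, $q_0$, $\eta_0$ and $\Theta$ from Lemma \ref{lem:goodB} with $\eps=1/2$. A set that lies on no hypersurface of degree $D$ has more than $D$ points, so we may assume that $|A|$ is large in terms of $n$ and $d$.

Hypersurfaces of degree $d$ form a set system of VC-dimension at most $N$. By the $\eps$-net theorem \cite{HW}, every finite set $A'$ therefore has a subset of size $O_{n,d}(1)$ that meets every hypersurface of degree $d$ with at least $\eta_0|A'|/4$ points of $A'$. Choose $r+1$ such subsets of $A$ in succession, each time removing the earlier ones, and let $R$ be their union. Then $|R|=O_{n,d}(1)$, and every hypersurface of degree $d$ with at least $\eta_0|A|/2$ points of $A$ contains at least $r+1$ points of $R$.

For each set $T\subset R$ of $r+1$ points, let $\Theta_T(B)$ be the determinant of the evaluation of $V$ at the $N$ points of $B\cup T$. This is a nonzero polynomial in $B$, because $T$ imposes independent conditions on $V$. The product $\Theta\prod_T\Theta_T$ has degree at most some $D=D(n,d)$ in each of the $M$ points. Since $A$ lies on no hypersurface of degree at most $D$, we can substitute points of $A$ one at a time while keeping this product nonzero.

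We obtain $B\subset A$ such that $\Theta(B)\ne0$ and no hypersurface of degree $d$ through $B$ contains $r+1$ points of $R$. Every such hypersurface then contains fewer than $\eta_0|A|/2\le\eta_0|A\setminus B|$ points of $A$. Lemma \ref{lem:goodB} with $P=A\setminus B$ gives an ordinary hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Apply Lemma \ref{lem:goodB} with $\eps/2$, and let $D\ge d$ bound the degree of $\Theta$ in each point. Choose $N-1$ points of $A$ independently at random, and let $B$ consist of the first $M$. Substituting them one at a time shows that $\Theta(B)=0$ with probability at most $M\eta$. Since $|A|\ge1/\eta$, the probability that one of the last $r$ points lies in $B$ is at most $rM\eta$. If $\eta$ is small and $\Theta(B)\ne0$, then Lemma \ref{lem:goodB} applies to $P=A\setminus B$. Hence, for small $\eta$, at least $(1-\eps)|A|^{N-1}$ tuples determine an ordinary hypersurface. Each such hypersurface comes from $(N-1)!$ tuples.
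\end{proof}

\section{Ordinary curves}\label{sec:curves}

In this section $n=2$. By Theorem \ref{thm:main}, we only have to deal with sets that lie on a curve of bounded degree. For these we use the following version of a theorem of Elekes and Szab\'o, due to Raz, Sharir, and De Zeeuw \cite[Theorem 6.1]{RSZ}. Cohen \cite{Co} used it in a similar way, together with the group law on cubics, to study ordinary lines.

\begin{theorem}\label{thm:RSZ}
Let $C_1,C_2,C_3\subset\C^2$ be irreducible curves of degree at most $e$, not necessarily distinct, and let $P_i\subset C_i$ have at most $q$ points. Unless $C_1\cup C_2\cup C_3$ is a line or a cubic, $P_1\times P_2\times P_3$ contains $O_e(q^{11/6})$ collinear triples of distinct points.
\end{theorem}

To avoid a hierarchy of constants, we work over a nonprincipal ultrapower $\K$ of $\C$, which is an algebraically closed field of characteristic zero. A \emph{hyperfinite} set is an ultraproduct of finite sets. Its size is a nonstandard integer, and counting arguments apply to it as usual. The word \emph{finite} keeps its standard meaning, and constants in $O(\cdot)$ are standard. Theorem \ref{thm:RSZ} holds over $\K$ for hyperfinite sets.

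\begin{lemma}\label{lem:onecurve}
Let $\rho\ge2$, and let $\Gamma\subset\K\PP^\rho$ be an irreducible curve not contained in a hyperplane. Let $P\subset\Gamma$ and $Q\subset\K\PP^\rho$ be hyperfinite, with $P$ infinite. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $Q$ is finite.
\item[(b)] $\deg\Gamma\ge\rho+2$, $|Q|=O(|P|)$, and $Q$ lies in a closed set $X$ of dimension at most one that does not contain $\Gamma$.
\end{itemize}
Then some $\rho$ points of $P$ span a hyperplane that contains no other point of $P$ and no point of $Q$.
\end{lemma}
\begin{proof}
In case (a) we put $X=Q$. We may add the singular points of $\Gamma$ to $Q$ and $X$, and remove the finitely many points of $X\cap\Gamma$ from $P$. We use induction on $\rho$.

Let $\rho=2$. If $\Gamma$ is a conic, then we are in case (a), and only $O(|P|)$ pairs of points of $P$ are collinear with a third point of $P\cup Q$. If $\deg\Gamma\ge4$, then Theorem \ref{thm:RSZ} bounds the number of such pairs by $O(|P|^{11/6})$. Either way some pair is as required.

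If $\Gamma$ is a cubic, then again $Q$ is finite. The smooth points of $\Gamma$ form a group in which three points are collinear when their sum is zero. Suppose that the required line does not exist. Put $\iota_t(u)=-t-u$, and let $m(t)$ be the number of $u\in P$ with $\iota_t(u)\notin P$. Then there is a finite $K$ such that $m(x)\le K$ for all $x\in P$. Given $x\in P$, choose $y,z\in P$ with $x+y+z=0$. Then $\iota_{-2x}=\iota_y\iota_x\iota_z$, so $m(-2x)\le3K$.

Since $\sum_t(|P|-m(t))=|P|^2$, at most $|P|+4K$ elements $t$ have $m(t)\le3K$, and these include all of $P$. Multiplication by $-2$ has finite kernel, so $-2x\in P$ for all but finitely many $x\in P$. Only finitely many tangents of $\Gamma$ are inflectional or meet $Q$. Hence some tangent meets $\Gamma$ in exactly two points $x,-2x\in P$ and avoids $Q$, a contradiction.

Now let $\rho\ge3$. The line through two general points $x,y\in\Gamma$ contains no further point of $\Gamma\cup X$. This is the trisecant lemma, whose usual proof allows for $X$, as follows. If it failed, a general secant would move in a one-parameter family of secants through a fixed third point. The tangents at $x$ and $y$ would both lie in the tangent plane of the resulting cone. Then any two tangents of $\Gamma$ would meet, so projection from one tangent would be constant on $\Gamma$, and $\Gamma$ would be planar.

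So we can choose $x\in P$ such that the projection $\pi$ from $x$ maps $\Gamma$ birationally to a curve of degree $\deg\Gamma-1$ that is not contained in $\pi(X)$. Let $Z$ be the finite set of points with more than one preimage in $\Gamma\setminus\{x\}$. Apply the induction hypothesis to $\pi(P\setminus\{x\})$ and $\pi(Q)\cup Z$, and take the preimage of the resulting hyperplane.
\end{proof}

We now build an ordinary curve by treating the components that carry $A$ one at a time, starting with the one that has the most points.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $d\ge5$ be large enough for Theorem \ref{thm:main}, and suppose that there are arbitrarily large counterexamples. They all lie on curves of degree $D$. Their ultraproduct is an infinite hyperfinite set $A\subset\K\PP^2$ that lies on a curve, lies on no curve of degree $d$, and has no ordinary curve of degree $d$. The Zariski closure of $A$ consists of a finite set and irreducible curves $\Gamma_1,\dots,\Gamma_s$, which we order so that $|A\cap\Gamma_i|$ is nonincreasing. Put $W_i=\Gamma_1\cup\dots\cup\Gamma_i$, with $W_0=\emptyset$, and let $\ell$ be the largest index with $\deg W_\ell\le3$.

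For a curve $W$, let $V_W$ be the quotient of $V$ by the forms that vanish on $W$. We call $f\in V_W$ \emph{ordinary on $W$} if it vanishes at exactly $\dim V_W-1$ points of $A\cap W$, and these points determine it up to a scalar.

\medskip\noindent\textbf{Step 1: Adding a component.}
Let $W=W_{i-1}$ have degree $w\le3$ and equation $F$ (with $F=1$ if $W$ is empty), and let $\Gamma=\Gamma_i$ have degree $e$. If $W$ is empty, put $U=V_\Gamma$. Otherwise, suppose we are given $f$ that is ordinary on $W$ and nonzero at every point of $W\cap\Gamma$, and let $U\subset V_{W_i}$ consist of the elements whose restriction to $W$ is a multiple of $f$. Write $\dim U=\rho+1$.

The space $U$ contains $Fg$ for every form $g$ of degree $d-w\ge2$. It restricts injectively to $\Gamma$, and its elements have no common zero on $\Gamma$. So it defines a map $\psi:\Gamma\to\K\PP^\rho$ that is injective on $\Gamma\setminus W$, and whose image has degree $de$ and spans $\K\PP^\rho$. Put $P=\psi((A\cap\Gamma)\setminus W)$. If $W$ is nonempty, restriction to $W$ is a linear functional on $U$, which defines a point $o\in\K\PP^\rho$; if $W$ is empty, we ignore $o$.

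Consider a hyperplane that avoids $o$, is spanned by $\rho$ points of $P$, and contains no others. It corresponds to an element of $U$ whose zeros in $A\cap W_i$ are these $\rho$ points and the zeros of $f$ in $A\cap W$. This element is ordinary on $W_i$.

\medskip\noindent\textbf{Step 2: Total degree at most three.}
We claim that for $1\le i\le\ell$, given finitely many nonzero linear functionals on $V_{W_i}$, there is an element that is ordinary on $W_i$ and on which none of them vanishes. We use induction on $i$ and the notation of Step 1. If $W$ is nonempty, choose $f$ by induction so that it is nonzero on $W\cap\Gamma$, and is not annihilated by any of the given functionals that factor through $V_W$. Then all the given functionals are nonzero on $U$, so they define points of $\K\PP^\rho$. Lemma \ref{lem:onecurve}(a), with $Q$ consisting of these points and $o$, proves the claim.

\medskip\noindent\textbf{Step 3: The remaining points.}
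Let $W^*=W_\ell$ if $\ell=s$, and $W^*=W_{\ell+1}$ otherwise. Put $j=d-\deg W^*$. If $j<0$, let $B=\emptyset$. If $j\ge0$, then no nonzero form of degree $j$ vanishes on $A\setminus W^*$. So we can choose a set $B\subset A\setminus W^*$ of $\binom{j+2}2$ points, and a basis $(L_b)_{b\in B}$ of the forms of degree $j$, such that $L_b$ vanishes at every point of $B$ except $b$.

In both cases restriction is an isomorphism $S_B\to V_{W^*}$, and we identify these two spaces. It suffices to find an element of $S_B$ that is ordinary on $W^*$ and has no zero in $A\setminus(W^*\cup B)$. Such an element has exactly $N-1$ zeros in $A$ and is determined by them, contrary to the choice of $A$.

Note that if $j\ge0$ and $z\notin B$, then $L_b(z)\ne0$ for some $b$. Multiplying $L_b$ by a power of a line through $b$ gives a form of any degree greater than $j$ that vanishes on $B$ but not at $z$.

\medskip\noindent\textbf{Case 1:} $\ell=s$.

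The set $A\setminus(W^*\cup B)$ is finite, and evaluation at each of its points is a nonzero functional on $S_B$. So Step 2 gives the required element.

\medskip\noindent\textbf{Case 2:} $\ell<s$.

Apply Step 1 with $i=\ell+1$, taking $f$ from Step 2 if $\ell\ge1$. Now $w+e\ge4$. As a subspace of $S_B$, the space $U$ contains $Fg$ for every form $g$ of degree $d-w=j+e$ that vanishes on $B$. Thus $\psi$ extends to all points outside $W\cup B$.

We claim that for a general point $x\in\Gamma$ and every $z\notin W\cup B\cup\{x\}$, one of these forms $g$ vanishes at $x$ but not at $z$. This is clear if $B$ is empty. If $B$ is nonempty and $e\ge2$, take $b$ with $L_b(z)\ne0$, and multiply $L_b$ by $e$ lines that miss $z$, one through $b$ and one through $x$. If $e=1$, then $j=d-4\ge1$, so $L_b(z)\ne0$ for at least two points $b$. Since $\Gamma$ misses $B$, a general $x\in\Gamma$ lies on no line through two points of $B$. Hence for one of these two points the line $bx$ misses $z$, and we multiply $L_b$ by that line. This proves the claim.

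Let $Q=\{o\}\cup\psi(A\setminus(W^*\cup B))$. By the claim, $Q$ lies in a closed set of dimension at most one that does not contain $\psi(\Gamma)$. By the ordering of the components, $|Q|=O(|P|)$. Finally, $\rho$ is at most the dimension of the space of forms of degree $d-w$ on $\Gamma$, which is $\sum_{a=0}^{d-w}\min(a+1,e)$. Therefore
\[de-\rho\ \ge\ (w-1)e+(e-1)+\max(e-2,0)+\max(e-3,0)\ \ge\ 2,\]
where the last inequality is checked for $w=0,1,2,3$ using $e\ge\max(1,4-w)$. So Lemma \ref{lem:onecurve}(b) applies to $\psi(\Gamma)$, and it gives the required element. This completes the proof.
\end{proof}

\section{Conclusion}

In large degree, ordinary hypersurfaces exist in every dimension and over the complex numbers. The degree is used to give the image of $\varphi_B$ more freedom to move than a configuration with many special hyperplanes can have. Some restriction is necessary, since Theorem \ref{thm:plane} is false for $d=1$, but our argument does not indicate where the true threshold lies. It is natural to ask whether Theorems \ref{thm:main} and \ref{thm:plane} hold for all $d\ge2$, and whether the degree in Theorem \ref{thm:most} can be taken independent of $\eps$.

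A second question is the least possible $D$ in Theorem \ref{thm:main} when $n\ge3$. The example with two skew lines shows that $D\ge d+1$, and we know of no example that rules out $D=d+1$.

\end{document}
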